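\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\H{{\mathbb H}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\Teich{\mathrm{Teich}}
\def\Mod{\mathrm{Mod}}
\def\PSL{\mathrm{PSL}_2(\R)}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\base{\circledast}
\def\epsilon{\varepsilon}

\begin{document}

\title{On the universality of Thurston's pullback map}
\author{Claude}
\date{Autonomous unpublished manuscript}

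\begin{abstract}
A Thurston map with postcritical set $P$ acts on $\Teich(\P^1,P)$ by a holomorphic pullback map. We ask which holomorphic maps are locally uniform limits of pullback maps, and prove the following:
\begin{enumerate}
\item if $|P|=4$, every holomorphic self-map of $\Teich(\P^1,P)$ is such a limit;
\item every attracting germ of $(\C^n,0)$ is conjugate to the germ of such a limit at a fixed point, for a suitable $P$ with $n+3$ points;
\item for rational maps whose postcritical sets stay in a compact part of moduli space, all eigenvalues at the fixed point, except at most one, stay away from the unit circle, uniformly in the degree.
\end{enumerate}
The first result extends to every genus: each holomorphic disk in a Teichm\"uller space is a limit of families of coverings of the sphere with four branch points.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, surfaces are oriented and maps between them preserve orientation. We write $V_f$ for the set of critical values of a branched covering $f$. A \emph{Thurston map} is a branched covering $f:\P^1\to\P^1$ of degree at least $2$, not necessarily holomorphic, whose postcritical set
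\[P_f=\bigcup_{k\geq 0}f^{\circ k}(V_f)\]
is finite. Lifting complex structures through $f$ defines the \emph{pullback map} $\sigma_f$, a holomorphic self-map of $\Teich(\P^1,P_f)$. It has a fixed point exactly when $f$ is combinatorially equivalent to a rational map \cite{DH}. If $f$ is itself rational, the class $\base$ of the standard structure is fixed. The eigenvalues of $D\sigma_f(\base)$ are then called the \emph{Thurston eigenvalues} of $f$.

What can $\sigma_f$ look like? Buff, Epstein, Koch and Pilgrim \cite{BEKP} showed that it may be a covering of a dense open set, a ramified covering with a superattracting fixed point, or a constant. Later work produced further families \cite{CFPP,K}, described boundary values and fibers \cite{S,KPS}, and bounded the rank \cite{F}. Thurston eigenvalues have been studied for unicritical polynomials \cite{BEK} and for some quadratic rational maps \cite{BK}. In \cite{MPR}, pullback maps of entire functions are approximated by those of polynomials.

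There are only countably many pullback maps, so it is natural to ask for their closure. Call a self-map of $\Teich(\P^1,P)$ a \emph{limit of pullback maps} if it is a locally uniform limit of maps $\sigma_f$ with $P_f=P$. We determine these limits in dimension one, and we determine their attracting germs in every dimension. In both cases everything occurs. We also find a constraint which appears only in higher dimension.

\begin{theo}\label{main}
\leavevmode
\begin{enumerate}
\item If $|P|=4$, every holomorphic self-map of $\Teich(\P^1,P)$ is a limit of pullback maps.
\item Let $n\geq1$, and let $G:(\C^n,0)\to(\C^n,0)$ be a holomorphic germ whose eigenvalues lie in the open unit disk $\D$. For a suitable $P$ with $|P|=n+3$, some limit of pullback maps fixes $\base$, and its germ there is holomorphically conjugate to $G$. In particular, the $n$-tuples of Thurston eigenvalues of rational maps with $n+3$ postcritical points are dense in $\D^n$.
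\item Let $|P|\geq5$, and let $K$ be a compact subset of the moduli space $\Mod(\P^1,P)$. There is $c<1$ with the following property. A rational Thurston map of any degree whose postcritical set represents a point of $K$ has at most one Thurston eigenvalue of modulus greater than $c$, counted with multiplicity.
\end{enumerate}
In (1) and (2), the approximating Thurston maps may be chosen to be equivalent to hyperbolic rational maps and to induce any prescribed self-map of $P$.
\end{theo}

The contraction estimate in \cite{DH} depends on the degree, whereas the constant in (3) does not. By (2), compactness cannot be dropped from (3). We will also see that the exceptional eigenvalue does occur, and that (1) fails when $|P|\geq5$.

The construction behind (1) and (2) does not use dynamics, and it works in any genus.

\begin{theo}\label{genus}
Let $X$ be a closed connected surface and $A\subset X$ a finite set such that $X-A$ has negative Euler characteristic. Let $B\subset\P^1$ have $n+3\geq4$ points. The following maps $\Teich(\P^1,B)\to\Teich(X,A)$ are locally uniform limits of pullback maps of branched coverings $f:X\to\P^1$ with $V_f=B$ and $f(A)\subseteq B$:
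\begin{enumerate}
\item[(a)] if $n=1$, all holomorphic maps;
\item[(b)] for any $n$, the maps $\tau\mapsto G(\epsilon\,t(\tau))$, where $G:(\C^n,0)\to\Teich(X,A)$ is any holomorphic germ and $\epsilon>0$ is small enough, depending on $G$.
\end{enumerate}
Here $t:\Teich(\P^1,B)\to\D^n$ is the local biholomorphism defined in \eqref{eq:t}.
\end{theo}

Thus every holomorphic family of curves with $n$ parameters is locally a limit of Hurwitz families with $n+3$ branch points. By (a), every holomorphic disk in $\Teich(X,A)$ is a limit of Teichm\"uller disks of square-tiled surfaces, projected by forgetting marked points.

Our method is homogenization. Near most points, the coverings we build are elliptic functions with very small periods. Stacking such pieces in thin layers averages their moduli, and Herglotz's formula says that every holomorphic self-map of the half-plane is an average of automorphisms. The link between layered media and Herglotz functions comes from the theory of composites \cite{Mi}. In particular, Clark and Milton \cite{CM} modelled the conductivity functions of planar polycrystals by laminates. See \cite[Chapter 16]{AIM} for homogenization of Beltrami equations. Building branched coverings from fine tilings, and repairing the seams with bounded distortion, follows the approach of Bishop \cite{Bi}; see also \cite{BP}. The proof of (3) passes to a limit of coverings, an idea taken from McMullen \cite{Mc}.

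Section \ref{prelim} fixes notation and gives a convergence criterion. Section \ref{pf1} contains the main construction and proves (1) and Theorem \ref{genus}(a). Section \ref{pf2} proves (2) and Theorem \ref{genus}(b). Section \ref{pf3} proves (3) and identifies the directions in which a limit of pullback maps can fail to contract. We do not describe all limits when $|P|\geq5$, nor do we decide which maps are exactly pullback maps.

\section{Preliminaries}\label{prelim}

We use \cite{H} for standard Teichm\"uller theory. Let $X$, $A$, $B$ and $n$ be as in Theorem \ref{genus}, and write $T_B=\Teich(\P^1,B)$. A branched covering $f:X\to\P^1$ with $V_f\cup f(A)\subseteq B$ induces a holomorphic map
\[\sigma_f:T_B\to\Teich(X,A),\qquad [c]\mapsto[f^*c],\]
which does not increase Teichm\"uller distances.

Fix a map $\kappa:A\to B$. Call $f$ \emph{adapted} if $V_f=B$, $f|_A=\kappa$, and every point of $A$ is critical. Let $\cP$ be the closure of the set of pullback maps of adapted coverings, for locally uniform convergence. All these maps are $1$-Lipschitz, so $\cP$ is closed under pointwise limits. If $X=\P^1$ and $A=B=P$, an adapted covering is a Thurston map with $P_f=P$. Its cycles in $P$ consist of critical points, so any rational map equivalent to it is hyperbolic.

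The cotangent space of $T_B$ at $\base$ is the space $Q(B)$ of meromorphic quadratic differentials whose poles are simple and lie in $B$, with the norm $\|q\|=\int|q|$. A nonzero element has four more poles than zeros, counted with multiplicity. If $X=\P^1$ and $f$ is rational, the coderivative of $\sigma_f$ at $\base$ is the pushforward $f_*:Q(A)\to Q(B)$, which has norm at most $1$ \cite{DH}.

\textbf{Structures.} Present $X$ as a finite union of embedded unit squares, glued along their sides by isometries. One may, for instance, cut each triangle of a triangulation into three quadrilaterals. For $X=\P^1$ we use two squares glued along their boundaries, identified conformally with $\P^1$. Each square has positively oriented coordinates $(x,y)$.

A \emph{structure} is a measurable function $\omega$ from $X$ to a compact subset of the upper half-plane $\H$. A quasiconformal embedding $w$ of an open subset of $X$ is \emph{$\omega$-conformal} if $w_y=\omega w_x$ almost everywhere. Equivalently, its Beltrami coefficient $\mu$ in the coordinate $x+iy$ satisfies $\omega=\chi(\mu)$, where
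\[\chi:\D\to\H,\qquad \chi(\mu)=i\,\frac{1-\mu}{1+\mu}.\]
So $\omega$ defines a point $[\omega]\in\Teich(X,A)$.

For a real matrix $M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ with positive determinant, acting on $\H$ as usual, set
\[(x',y')=L_M(x,y)=(\delta x+\beta y,\ \gamma x+\alpha y).\]
Then $L_M$ preserves orientation, and for $\omega\in\H$,
\begin{equation}\label{eq:change}
x'+\omega y'=(\gamma\omega+\delta)\bigl(x+M(\omega)\,y\bigr).
\end{equation}

\begin{lemme}\label{conv}
Let $\omega_m$ and $\omega$ be structures with values in one compact subset of $\H$. Each of the following conditions implies that $[\omega_m]\to[\omega]$.
\begin{enumerate}
\item[(a)] $\omega_m\to\omega$ almost everywhere.
\item[(b)] Almost every point has a neighborhood on which there are, for large $m$, $\omega_m$-conformal embeddings $w_m$ into $\C$ that converge uniformly to an $\omega$-conformal embedding $w$.
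\end{enumerate}
\end{lemme}

\begin{proof}
Write $X-A=\D/\Gamma$ and lift the structures to $\D$. Let $\Phi_m:\D\to\D$ be the $\omega_m$-conformal homeomorphism fixing three given boundary points. These maps are uniformly quasiconformal, so every subsequence has a further subsequence converging to a quasiconformal map $\Phi$.

This limit is $\omega$-conformal. In case (a) this is classical \cite[Theorem IV.5.2]{LV}. In case (b), the maps $\Phi_m\circ w_m^{-1}$ are holomorphic, hence so is their limit $\Phi\circ w^{-1}$. Thus $\Phi$ is uniquely determined, and the whole sequence converges to it. The marked Fuchsian groups $\Phi_m\Gamma\Phi_m^{-1}$ therefore converge to $\Phi\Gamma\Phi^{-1}$, which is the assertion.
\end{proof}

\textbf{The pillow.} Let $\Pi$ be the quotient of $\R^2=\C$ by the maps $z\mapsto\pm z+k$ with $k\in\Z^2$, and let $\wp:\R^2\to\Pi$ be the projection. The sphere $\Pi$ consists of two square \emph{faces}, with corners
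\[v=\wp(0,0),\qquad e_1=\wp(\tfrac12,0),\qquad o=\wp(\tfrac12,\tfrac12),\qquad e_2=\wp(0,\tfrac12).\]
The corners occur in opposite cyclic orders on the two faces. Let $I$ be the arc formed by the sides $[e_1,v]$ and $[v,e_2]$.

Write $B=\Theta\cup\{b_1,\ldots,b_n\}$ with $|\Theta|=3$. Choose a diffeomorphism $\psi_1:\Pi\to\P^1$ which sends $\{v,e_1,e_2\}$ to $\Theta$ and $o$ to $b_1$, and such that $\psi_1(I)$ contains no $b_j$. Composing with diffeomorphisms compactly supported in $\P^1-\psi_1(I)$, we obtain $\psi_1,\ldots,\psi_n$ such that
\[\psi_j(o)=b_j,\qquad\text{and all the $\psi_j$ agree near $I$.}\]
Represent $\tau\in T_B$ by a bounded Beltrami form, and pull it back by $\psi_j\circ\wp$. The result is $\Z^2$-periodic. So it has a quasiconformal solution $W_j:\R^2\to\C$ for which
\begin{equation}\label{eq:W}
W_j(x,y)-x-\pi_j(\tau)\,y\quad\text{is $\Z^2$-periodic, hence bounded,}
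\end{equation}
for a unique $\pi_j(\tau)\in\H$. The holomorphic map $\pi_j:T_B\to\H$ is the forgetful map to $\Teich(\P^1,\Theta\cup\{b_j\})$, followed by the classical isomorphism of that space with $\H$. Set
\begin{equation}\label{eq:t}
t_j=\frac{\pi_j-\pi_j(\base)}{\pi_j-\overline{\pi_j(\base)}},\qquad t=(t_1,\ldots,t_n):T_B\to\D^n.
\end{equation}
Then $t(\base)=0$. The cross-ratios of the sets $\Theta\cup\{b_j\}$ are coordinates on moduli space, so $t$ is a local biholomorphism.

Let $\phi_j\in Q(B)$ have norm $1$ and poles at $\Theta\cup\{b_j\}$. By Teichm\"uller's theorem, we may multiply $\phi_j$ by a unimodular constant so that
\begin{equation}\label{eq:phi}
t_j\bigl([s\,\bar\phi_j/|\phi_j|]\bigr)=s\quad\text{for }s\in\D,\qquad\text{and hence}\qquad dt_j(\base)=\phi_j.
\end{equation}

\section{Proof of (1)}\label{pf1}

Let $\cH$ be the space of holomorphic maps $T_B\to\H$, with the topology of locally uniform convergence. A \emph{field} is a measurable map $z\mapsto g_z$ from $X$ to $\cH$ such that $z\mapsto g_z(\base)$ is a structure. By the Schwarz lemma, its values lie in a compact subset of $\cH$, and $z\mapsto g_z(\tau)$ is a structure for every $\tau$. So a field induces a map
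\[\sigma^g:T_B\to\Teich(X,A),\qquad \sigma^g(\tau)=[z\mapsto g_z(\tau)].\]

Define subsets of $\cH$ by
\begin{align*}
\cL_0&=\{M\circ\pi_j~;~M\in\PSL,\ 1\leq j\leq n\},\\
\cL_{k+1}&=\Bigl\{M\circ\frac{g_1+g_2}{2}~;~M\in\PSL,\ g_1,g_2\in\cL_k\Bigr\},
\end{align*}
and let $\cL$ be the closure of their union in $\cH$. The main construction is the following.

\begin{prop}\label{fields}
If a field $g$ takes its values in $\cL$, then $\sigma^g\in\cP$.
\end{prop}

We first check that $\cL$ is large.

\begin{lemme}\label{herglotz}
The set $\cL$ is convex and closed under sums. If $g\in\cL$ and $h:\H\to\H$ is holomorphic, then $h\circ g\in\cL$. In particular, $\cL$ contains the constants.
\end{lemme}

\begin{proof}
The sets $\cL_k$ increase with $k$, so $\cL$ is invariant under $\PSL$ and closed under midpoints. Being closed, it is convex. Invariance under doubling then gives sums.

For the second assertion we may assume that $h(i)=i$. Herglotz's formula provides a probability measure $\rho$ on the unit circle such that
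\[h(\omega)=\int\chi\bigl(\zeta\,\chi^{-1}(\omega)\bigr)\,d\rho(\zeta).\]
For each $\zeta$, the integrand is an automorphism of $\H$. Riemann sums thus exhibit $h\circ g$ as a limit of convex combinations of elements of $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}(a) and of (1), assuming Proposition \ref{fields}]
Let $n=1$. Then $\pi_1$ and $t$ are isomorphisms, and Lemma \ref{herglotz} gives $\cL=\cH$.

Earle, Kra and Krushkal$'$ \cite{EKK} proved that every holomorphic map from $\D$ to a Teichm\"uller space lifts to a holomorphic map from $\D$ to the open unit ball of Beltrami forms. So a given holomorphic map $\sigma:T_B\to\Teich(X,A)$ can be written
\[\sigma(\tau)=\Bigl[\sum_{k\geq0}\mu_k\,t(\tau)^k\Bigr],\qquad \|\mu_k\|_\infty\leq1,\quad\|\mu_0\|_\infty<1,\]
where the series has norm less than $1$ for each $\tau$. Apply this last bound on a countable dense set of parameters, and use the maximum principle. We find that for almost every $z$, the function $\mu_z(s)=\sum\mu_k(z)s^k$ maps $\D$ into $\D$. Hence $g_z=\chi\circ\mu_z\circ t$ defines a field with $\sigma^g=\sigma$. By Proposition \ref{fields}, $\sigma\in\cP$. This proves Theorem \ref{genus}(a).

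Now take $X=\P^1$ and $A=B=P$, and identify $T_P$ with $\D$. A holomorphic map $\sigma:\D\to\D$ is the limit of the maps $r\sigma$ as $r\to1^-$, and each of these lies in $\cP$. By Rouch\'e's theorem on the circle of radius $(1+r)/2$, every pullback map close enough to $r\sigma$ has a fixed point. The corresponding adapted covering is therefore equivalent to a hyperbolic rational map. Since $\kappa$ was arbitrary, this proves (1), with the additional properties stated in Theorem \ref{main}.
\end{proof}

The rest of this section proves Proposition \ref{fields}. Divide each square of $X$ into $\ell^2$ equal squares, called \emph{blocks}. A \emph{step field} is a field which, for some $\ell$, is constant on the interior of each block.

\begin{lemme}\label{tiling}
Let $g$ be a step field whose value on each block $R$ is $M_R\circ\pi_{j(R)}$, where $M_R$ is an integer matrix with positive determinant. Then $\sigma^g\in\cP$.
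\end{lemme}

\begin{proof}
We build an adapted covering $f_m$ for each large integer $m$. All implied constants are independent of $m$.

\emph{Cells.} On a block $R$, write $(x',y')=L_{M_R}(x,y)$. Cut $R$ along the lines $mx'\in\Z$ and $my'\in\Z$. This divides $X$ into convex polygons of diameter $O(1/m)$, called \emph{cells}. The \emph{vertices} are the corners of all the cells. They divide the boundaries of the cells into \emph{edges}, so a side of a cell may consist of several edges.

There is an integer $D$, independent of $m$, such that all vertices have coordinates in $\frac1{mD}\Z$. After scaling by $mD$, a cell together with the vertices on its boundary is therefore, up to translation, one of finitely many lattice polygons.

Label every vertex $v$, and label the centroid $o_C$ of every cell $C$ with $o$. Label the midpoint of an edge $e_2$ if the edge lies on a line $mx'\in\Z$ of some block and is not contained in the boundary of that block. Label all other edge midpoints $e_1$.

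\emph{Tiles.} Let $z$ be a vertex on the boundary of a cell $C$, and let $p,p'$ be the midpoints of the two edges of $C$ at $z$.
\begin{itemize}
\item If $p$ and $p'$ have different labels, the quadrilateral $(o_C,p,z,p')$ is a \emph{tile}. Its \emph{center} is the midpoint of $[z,o_C]$.
\item If they have the same label, give the midpoint $s$ of $[z,o_C]$ the other label in $\{e_1,e_2\}$. There are then two tiles, $(o_C,p,z,s)$ and $(o_C,s,z,p')$. Each is a triangle with a fourth corner marked on one side, and its center is its centroid.
\end{itemize}
The tiles cover $X$ and meet side to side. The corners of each carry the labels $v,e_1,o,e_2$, in one of the two cyclic orders that occur on the faces of $\Pi$.

Map each tile onto the face with the same cyclic order. Do so by matching labels, sending center to center, and extending affinely on the four resulting triangles. Two tiles with a common side have opposite cyclic orders, so they go to different faces. We obtain a branched covering $F_0:X\to\Pi$. Its critical points are the corners at which at least four tiles meet. It sends all edges into $I$, and the only preimage of $o$ in a cell $C$ is $o_C$. Since only finitely many shapes occur, the dilatation of $F_0$ is $O(1)$.

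Call a cell \emph{regular} if it does not meet the boundary of its block $R$. Such a cell is a parallelogram divided into four parallelogram tiles, and on it
\[F_0=\wp\circ mL_{M_R}.\]
Its corners, its edge midpoints and its centroid are all critical points. Every point of $X$ is within distance $O(1/m)$ of a regular cell.

\emph{The covering.} Give each cell $C\subset R$ the index $j(C)=j(R)$, with the following exceptions. For each $a\in A$, choose a regular cell $C_a$ within $O(1/m)$ of $a$, and set $j(C_a)=j$ if $\kappa(a)=b_j$. Also choose $n$ further regular cells within $O(1/m)$ of a fixed point $a_0\in X$, and give them the indices $1,\ldots,n$. Define
\[F=\psi_{j(C)}\circ F_0\quad\text{on each cell }C.\]
The $\psi_j$ agree near $I$, so $F=\psi_1\circ F_0$ near the edges. Thus $F:X\to\P^1$ is a branched covering with dilatation $O(1)$, and $V_F=B$.

Each $C_a$ contains a critical point $a_m$ with $F(a_m)=\kappa(a)$. Choose a homeomorphism $\eta$ of $X$ with dilatation $O(1)$ which sends each $a$ to $a_m$ and is supported in disks that shrink to $A$ as $m\to\infty$. For this, use a conformal chart centered at $a$, and a disk of twice the radius of $a_m$ in that chart. Then $f_m=F\circ\eta$ is adapted.

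\emph{The limit.} Fix $\tau\in T_B$ and a bounded Beltrami form representing it. Its pullbacks by the $f_m$ are structures $\omega_m$ with values in one compact subset of $\H$, and $\sigma_{f_m}(\tau)=[\omega_m]$.

Let $U$ be a disk whose closure lies in the interior of a block $R$ and avoids $A\cup\{a_0\}$. Put $j=j(R)$. For large $m$, we have $f_m=\psi_j\circ\wp\circ mL_{M_R}$ on $U$. Hence
\[w_m=\tfrac1m\,W_j(mx',my')\]
is $\omega_m$-conformal on $U$. By \eqref{eq:W}, it converges uniformly to $x'+\pi_j(\tau)y'$. By \eqref{eq:change}, this limit is conformal for the constant structure $M_R(\pi_j(\tau))$. Lemma \ref{conv}(b) gives $\sigma_{f_m}(\tau)\to\sigma^g(\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fields}]
Call a field $g$ \emph{good} if $\sigma^g\in\cP$. We will use the following principle, for any subset $\cD\subseteq\cH$.

$(*)$ \emph{If all step fields with values in $\cD$ are good, then so are all fields with values in $\overline{\cD}$.}

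Indeed, a measurable map from $X$ to a compact subset of $\overline{\cD}$ is the limit almost everywhere of step fields with values in that subset. Their finitely many values can be moved slightly into $\cD$, while the values at $\base$ stay in a fixed compact subset of $\H$. Lemma \ref{conv}(a) then shows that the induced maps converge pointwise.

Integer matrices with positive determinant give a dense subset of $\PSL$. By Lemma \ref{tiling} and $(*)$, all fields with values in $\cL_0$ are good.

Suppose that all fields with values in $\cL_k$ are good, and let $g$ be a step field with values in $\cL_{k+1}$. On a block, write its value as $M\circ\frac{g_1+g_2}2$ with $g_1,g_2\in\cL_k$, and set $(x',y')=L_M(x,y)$. For $s\in\R$, let $\iota(s)$ be $1$ or $2$ according to the parity of $\lfloor s\rfloor$. Define a field $g^m$ on this block by
\[g^m_{(x,y)}=M\circ g_{\iota(my')},\]
and proceed likewise on the other blocks. This field takes finitely many values, all in $\cL_k$, so it is good. By \eqref{eq:change}, for each $\tau$ the map
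\[w_m=x'+\int_0^{y'}g_{\iota(ms)}(\tau)\,ds\]
is conformal for the structure $g^m(\tau)$ on the block. It converges uniformly to $x'+\frac12(g_1(\tau)+g_2(\tau))\,y'$, which is conformal for $g(\tau)$. By Lemma \ref{conv}(b), $g$ is good. By $(*)$, all fields with values in $\cL_{k+1}$ are good.

Finally, apply $(*)$ to $\cD=\bigcup_k\cL_k$.
\end{proof}

\section{Proof of (2)}\label{pf2}

When $n\geq2$, we need elements of $\cL$ that mix the coordinates $t_j$ nonlinearly. Repeated layering produces products. For a power series $u=\sum_\alpha c_\alpha t^\alpha$ in $t_1,\ldots,t_n$, write $\|u\|_1=\sum_\alpha|c_\alpha|$. When this sum is finite, we regard $u$ as a function on $T_B$.

\begin{lemme}\label{wiener}
If $\omega\in\H$ and $\|u\|_1<4^{1-n}\Im\omega$, then $\omega+u\in\cL$.
\end{lemme}

\begin{proof}
By invariance under real affine maps, we may take $\omega=i$. Let $\cB$ be the set of holomorphic functions $u$ on $T_B$ such that $i+\zeta u\in\cL$ for all $\zeta\in\D$. Such functions satisfy $|u|\leq1$. The set $\cB$ is convex, closed under locally uniform limits, and invariant under multiplication by scalars of modulus at most $1$. By Lemma \ref{herglotz}, it contains $t_j^k$ for all $j$ and all $k\geq0$.

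Let $u\in\cB$. Applying $\omega\mapsto-1/\omega$ to $i-i\zeta u$ shows that $i/(1-\zeta u)\in\cL$ for all $\zeta\in\D$. By convexity, $\cL$ also contains
\[\int_0^{2\pi}\frac{i}{1-\zeta e^{i\theta}u}\,(1+\cos2\theta)\,\frac{d\theta}{2\pi}=i+\frac i2\,\zeta^2u^2.\]
Hence $u^2/2\in\cB$. If $u,u'\in\cB$, it follows that
\[\frac{uu'}4=\frac12\left[\frac12\Bigl(\frac{u+u'}2\Bigr)^2-\frac12\Bigl(\frac{u-u'}2\Bigr)^2\right]\in\cB.\]
By induction on the number of variables, $4^{1-n}t^\alpha\in\cB$ for every multi-index $\alpha$. So $\cB$ contains every series with $\|u\|_1\leq4^{1-n}$. A series satisfying the strict inequality is $\zeta$ times such a series for some $\zeta\in\D$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}(b)]
The projection from Beltrami forms to Teichm\"uller space has local holomorphic sections. So for $s$ near $0$ we can write
\[G(s)=\Bigl[\omega_0+\sum_{\alpha\neq0}\omega_\alpha s^\alpha\Bigr],\]
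where $\omega_0$ is a structure, the $\omega_\alpha$ lie in $L^\infty(X)$, and the series converges absolutely in that space. For small $\epsilon$,
\[\sum_{\alpha\neq0}\|\omega_\alpha\|_\infty\,\epsilon^{|\alpha|}<4^{1-n}\inf\Im\omega_0.\]
By Lemma \ref{wiener}, the field $g_z=\omega_0(z)+\sum_{\alpha\neq0}\omega_\alpha(z)(\epsilon t)^\alpha$ then has values in $\cL$ almost everywhere. Apply Proposition \ref{fields}.
\end{proof}

Theorem \ref{genus}(b) gives only maps with small derivative. To reach every attracting germ, we move $P$ to a part of moduli space where the differentials $\phi_j$ have almost disjoint supports.

\begin{proof}[Proof of (2)]
Let $\Lambda$ be the diagonal matrix of the eigenvalues $\lambda_1,\ldots,\lambda_n$ of $G$. Put $DG(0)$ in triangular form. Conjugate by diagonal matrices to shrink the off-diagonal entries, and then by homotheties to shrink the nonlinear terms. This gives linear conjugates $G_m$ of $G$ that converge to $\Lambda$ uniformly on compact subsets of $\C^n$.

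\emph{The configuration.} Take $\Theta=\{0,1,\infty\}$, so that $\phi_j$ is a multiple of
\[\frac{dz^2}{z(z-1)(z-b_j)}.\]
As $b_j\to0$, the norm of this differential tends to infinity, while its mass outside any fixed disk about $0$ stays bounded. So the probability measure $|\phi_j|$, which has no atoms, concentrates near $0$. Choosing $b_1,b_2,\ldots,b_n$ successively closer to $0$, we obtain a set $P_m=\Theta\cup\{b_1,\ldots,b_n\}$ and disjoint annuli $E_1,\ldots,E_n$ with
\[\int_{E_j}|\phi_j|>1-\frac1m.\]
Take $X=\P^1$ and $A=B=P_m$. Define holomorphic maps
\[\Psi_m:\D^n\to T_{P_m},\qquad\Psi_m(u)=\Bigl[\sum_j u_j\,\mathbf 1_{E_j}\,\bar\phi_j/|\phi_j|\Bigr],\qquad\text{and}\qquad H_m=t\circ\Psi_m.\]
Then $H_m:\D^n\to\D^n$ fixes $0$. By \eqref{eq:phi}, the entries of $DH_m(0)$ are the numbers $\int_{E_j}\phi_k\bar\phi_j/|\phi_j|$, so $DH_m(0)$ tends to the identity matrix. By Montel's theorem and Cartan's uniqueness theorem, $H_m$ tends to the identity locally uniformly. Consequently, on any compact subset of $\D^n$ and for large $m$, there is an inverse branch $H_m^{-1}$ which fixes $0$ and tends to the identity.

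\emph{The limit map.} Choose $r>1$ with $r|\lambda_j|<1$ for all $j$. For large $m$, the map
\[u^m=H_m^{-1}\circ G_m\]
is holomorphic near the closed polydisk of radius $r$, and it converges to $\Lambda$ uniformly there. By Cauchy's inequalities, the power series
\[R^m_j=\chi\bigl(u^m_j(t)\bigr)-\chi(\lambda_jt_j)\]
satisfy $\|R_j^m\|_1\to0$. Choose $\delta>0$ such that $\Im\chi(\lambda_js)>\delta$ for all $j$ and all $s\in\D$. Fix $m$ so large that $\|R_j^m\|_1<4^{1-n}\delta$ for all $j$. Then
\[\chi\bigl(u_j^m(t)\bigr)=\bigl(\chi(\lambda_jt_j)-i\delta\bigr)+\bigl(i\delta+R^m_j\bigr).\]
The first term lies in $\cL$ by Lemma \ref{herglotz}, and the second by Lemma \ref{wiener}. Hence so does the sum.

Set $\sigma=\Psi_m\circ u^m\circ t$. Multiplying a Beltrami coefficient by a unimodular constant changes its image under $\chi$ by an element of $\PSL$. So $\sigma$ is induced by a field whose value at $z\in E_j$ is $M_z\circ\chi(u^m_j(t))$ for some $M_z\in\PSL$, and whose value elsewhere is the constant $i$. By Proposition \ref{fields}, $\sigma\in\cP$. Moreover,
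\[\sigma(\base)=\base\qquad\text{and}\qquad t\circ\sigma=G_m\circ t.\]
Since $t$ is a local biholomorphism, the germ of $\sigma$ at $\base$ is conjugate to $G$.

Finally, $1$ is not an eigenvalue of $D\sigma(\base)$. So the pullback maps of adapted coverings that approximate $\sigma$ have fixed points tending to $\base$, with eigenvalues tending to $\lambda_1,\ldots,\lambda_n$. These coverings are therefore equivalent to hyperbolic rational maps with $n+3$ postcritical points, whose Thurston eigenvalues tend to the $\lambda_j$.
\end{proof}

\section{Proof of (3)}\label{pf3}

\subsection{Contraction in large degree}

The key is an asymptotic form of the equality case of $\|f_*q\|\leq\|q\|$, which for a single map is analyzed in \cite{DH}. We write $B_m\to B$ if $B_m$ is the image of $B$ under injections that converge to the inclusion.

\begin{prop}\label{rigid}
Let $B_m\to B$, and let $f_m$ be rational maps with $V_{f_m}\subseteq B_m$ and $\deg f_m\to\infty$. Let $q_m\in Q(f_m^{-1}(B_m))$ have norm $1$ and at most $N$ poles, where $N$ is independent of $m$. Suppose that $(f_m)_*q_m$ converges in $L^1$ to a differential $\phi\in Q(B)$ of norm $1$. Then $\phi$ has no zeros. Equivalently, it has exactly four poles.
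\end{prop}

\begin{proof}[Proof of (3), assuming Proposition \ref{rigid}]
Suppose that (3) fails. After M\"obius conjugation and passage to a subsequence, there are rational Thurston maps $f_m$ with $P_{f_m}\to B$, each having two Thurston eigenvalues $\lambda_m,\lambda_m'$ whose moduli tend to $1$. Let $E_m\subseteq Q(P_{f_m})$ be an invariant plane on which $(f_m)_*$ has these eigenvalues. Choose $k_m\to\infty$ so slowly that $|\lambda_m\lambda'_m|^{k_m}\to1$, and let $S_m$ be the restriction of $(f_m^{\circ k_m})_*$ to $E_m$. Then $\|S_m\|\leq1$ and $|\det S_m|\to1$.

We claim that $\|S_mq\|\to1$, uniformly over unit vectors $q\in E_m$. Let $\mathbf B$ be the closed unit ball of $E_m$, and suppose that $\|S_mq\|=1-\delta$. The point $S_mq$ lies on the boundary of the convex set $S_m\mathbf B\subseteq\mathbf B$. The ball of radius $\delta$ about this point lies in $\mathbf B$, and at least half of its volume lies outside $S_m\mathbf B$. So $|\det S_m|^2\leq1-\delta^4/2$, which proves the claim.

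Fix $y\notin B$. Since $E_m$ has dimension $2$, there is a unit vector $q_m\in E_m$ such that $S_mq_m$ vanishes at $y$. Along a subsequence, $S_mq_m$ converges, in $L^1$ and uniformly near $y$, to some $\phi\in Q(B)$. Then $\|\phi\|=1$ and $\phi$ vanishes at $y$. This contradicts Proposition \ref{rigid}, applied to the maps $f_m^{\circ k_m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $p:\D\to\P^1-B$ be a universal covering, with deck group $\Gamma$. Write $D_r=\{|\zeta|<r\}$.

\emph{Step 1: choosing a sheet.} We claim that there are radii $r_m\to1$, constants $c_m>0$ and holomorphic maps $h_m:D_{r_m}\to\P^1$ such that
\begin{equation}\label{eq:sheet}
f_m\circ h_m=p\qquad\text{and}\qquad c_m\,h_m^*q_m\to p^*\phi\quad\text{locally uniformly.}
\end{equation}
By a diagonal argument, it suffices to achieve this on a fixed disk $D_r$ with $\frac12<r<1$.

For large $m$, the set $p(\overline{D_r})$ avoids $B_m$, so $p|_{D_r}$ has $\deg f_m$ lifts $h$ under $f_m$. Write $h^*q_m=u_h\,d\zeta^2$ and $p^*\phi=u\,d\zeta^2$. These functions are holomorphic and not identically zero. Set
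\[\delta_h=\int_{D_r}\Bigl(|u_h|-\Re\bigl(u_h\,\bar u/|u|\bigr)\Bigr)\geq0.\]
With $\mu=\bar\phi/|\phi|$, the hypotheses give
\[\int_{\P^1}\bigl(|q_m|-\Re(q_m\,f_m^*\mu)\bigr)=1-\Re\int_{\P^1}\mu\,(f_m)_*q_m\longrightarrow0.\]
The integrand on the left is nonnegative, and $p$ has bounded valence on $D_r$. So $\sum_h\delta_h\leq\epsilon_m$ for some positive numbers $\epsilon_m\to0$. Also $\sum_hu_h\to u$ in $L^1(D_r)$. Together these imply
\[\sum_h\int_{D_s}|u_h|\longrightarrow\int_{D_s}|u|\qquad\text{for every }s\leq r.\]
Comparing sums over $h$, we find a constant $L$ and, for each large $m$, a lift $h=h_m$ such that
\[\int_{D_r}|u_h|+\frac{\delta_h}{\epsilon_m}\leq L\int_{D_{1/2}}|u_h|.\]
Choose $c_m>0$ so that $c_mu_{h_m}$ and $u$ have the same $L^1$ norm on $D_{1/2}$. The functions $c_mu_{h_m}$ are bounded in $L^1(D_r)$, so they form a normal family. Since $c_m\delta_{h_m}\to0$, any limit $\hat u$ satisfies $\hat u/u\geq0$. This meromorphic function is therefore constant, and the normalization gives $\hat u=u$. The claim follows.

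\emph{Step 2: the limit covering.} Removing small disks about $B$ which contain $B_m$ identifies $\Gamma$ with $\pi_1(\P^1-B_m,p(0))$ for large $m$. Let $\Gamma_m\subseteq\Gamma$ be the stabilizer of $h_m(0)$ under the monodromy of $f_m$. It has index $\deg f_m$.

Pass to a subsequence such that each element of $\Gamma$ lies either in all but finitely many $\Gamma_m$, or in only finitely many. The elements of the first kind form a subgroup $\Gamma_\infty$. It has infinite index. Otherwise it would be finitely generated, hence contained in $\Gamma_m$ for all large $m$, contrary to $\deg f_m\to\infty$. Thus
\[\rho:Z=\D/\Gamma_\infty\to\P^1-B\]
is a covering of infinite degree.

Fix $r<1$. For large $m$, two points of $D_r$ have the same image under $h_m$ exactly when they differ by an element of $\Gamma_m$. Only finitely many elements of $\Gamma$ can relate two points of $D_r$. Hence, on any compact subset of $Z$ and for large $m$, the map $h_m$ descends to an \emph{embedding} into $\P^1$. We keep the name $h_m$. By \eqref{eq:sheet}, $f_m\circ h_m=\rho$ and $c_mh_m^*q_m\to\rho^*\phi$.

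\emph{Step 3: excluding zeros.} Suppose that $\phi$ vanishes at a point $y$, which may belong to $B$. Let $\Delta$ be a disk of small radius $R$ about $y$ for the flat metric of $\phi$, so that $\overline\Delta-\{y\}$ contains no zero of $\phi$ and no point of $B$. There are two cases.

Suppose first that all components of $\rho^{-1}(\partial\Delta)$ are circles. There are infinitely many of them, and we choose $N$. For large $m$, the map $h_m$ sends these onto $N$ distinct components of $f_m^{-1}(\partial\Delta)$. Since $\Delta$ contains at most one critical value of $f_m$, these curves bound $N$ disjoint disks, each a component of $f_m^{-1}(\Delta)$.

On the boundary of each disk, the meromorphic function $c_mq_m/f_m^*\phi$ is close to $1$. So it has as many zeros as poles inside. But inside the disk $f_m^*\phi$ is holomorphic and has a zero. Therefore $q_m$ has a zero in each of the $N$ disks. This is impossible, since $q_m$ has at most $N-4$ zeros.

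Suppose now that some component of $\rho^{-1}(\partial\Delta)$ is a line. Then $y\in B$, and $Z$ contains the universal cover of $\overline\Delta-\{y\}$. In flat polar coordinates $(s,\theta)$, this cover contains the compact sector
\[\Omega=\{R/\vartheta\leq s\leq R,\ 0\leq\theta\leq\vartheta\},\qquad\vartheta=100\pi N.\]
The intrinsic diameter of $\Omega$ is at most $3R$, and its area exceeds $\vartheta R^2/3$. For large $m$, its embedded image $h_m(\Omega)$ therefore lies in a ball of radius $4R$ for the flat metric of $c_mq_m$, and has area greater than $32\pi NR^2$ in that metric.

We show that no such ball has area this large. Follow a shortest path from the center of the ball to one of its points. We see that the point is reached by a straight segment of length at most $4R$, issuing from the center, a zero or a pole. A pole has cone angle $\pi$, and a zero of order $k$ has cone angle $(k+2)\pi\leq3k\pi$. So the total angle at these starting points is at most
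\[2\pi+\pi N+3\pi(N-4)\leq4\pi N.\]
The area of the ball is thus at most $\frac12\cdot4\pi N\cdot(4R)^2=32\pi NR^2$. This contradiction completes the proof.
\end{proof}

\subsection{Characterizing the neutral directions}

We first show that the exceptional eigenvalue in (3) cannot be avoided.

\begin{exa}\label{ex1}
Let $P$ be any set with at least four points, and let $|\lambda|\leq1$. By Lemma \ref{herglotz} and Proposition \ref{fields}, the map
\[\sigma_\lambda(\tau)=\bigl[\lambda\,t_1(\tau)\,\bar\phi_1/|\phi_1|\bigr]\]
is a limit of pullback maps. It fixes $\base$, has rank at most $1$, and satisfies $t_1\circ\sigma_\lambda=\lambda t_1$. Its eigenvalues at $\base$ are therefore $\lambda,0,\ldots,0$, and $\phi_1$ is an eigenvector of the coderivative with eigenvalue $\lambda$. For $|\lambda|<1$, the approximating maps are equivalent to rational maps whose postcritical sets tend to $P$, and which have a Thurston eigenvalue tending to $\lambda$.
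\end{exa}

\begin{coro}\label{neutral}
Let $\phi\in Q(P)$ be nonzero. The following are equivalent:
\begin{enumerate}
\item[(i)] some limit of pullback maps fixes $\base$, and $\phi$ is an eigenvector of its coderivative there, with eigenvalue of modulus $1$;
\item[(ii)] $\phi$ has exactly four poles.
\end{enumerate}
\end{coro}

\begin{proof}
If (ii) holds, take $\Theta\cup\{b_1\}$ to be the set of poles and use Example \ref{ex1}.

Suppose that (i) holds, with $\sigma=\lim\sigma_{f_m}$, eigenvalue $\lambda$, and $\|\phi\|=1$. Fix $k\geq1$. The coderivative of $\sigma_{f_m}^{\circ k}$ at $\base$ is $F_*:Q(P')\to Q(P)$. Here $F$ is a rational map of degree at least $2^k$ with $V_F\cup F(P')\subseteq P$, and $P'\to P$ as $m\to\infty$. These coderivatives converge to that of $\sigma^{\circ k}$. So for large $m$, there is a unit vector $q\in Q(P')$, close to $\lambda^{-k}\phi$, with $\|F_*q-\phi\|<1/k$. Let $k\to\infty$ and apply Proposition \ref{rigid}.
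\end{proof}

\begin{exa}
If $|P|\geq5$, then $Q(P)$ contains differentials with five poles. By Corollary \ref{neutral}, the identity is not a limit of pullback maps, so (1) fails.

When $|P|\geq6$, there are also counterexamples of rank one. Let $\phi\in Q(P)$ have norm $1$, six poles and a double zero. On the double cover branched over its poles, $\phi$ lifts to the square of an abelian differential. Kra \cite{Kr} proved that the Teichm\"uller disk generated by such a square has a holomorphic left inverse. Hence $\iota(s)=[s\bar\phi/|\phi|]$ has a holomorphic left inverse $h:T_P\to\D$. The covector $dh(\base)$ has norm at most $1$ and pairs to $1$ with $\bar\phi/|\phi|$, so it equals $\phi$. The coderivative of the retraction $\iota\circ h$ thus fixes $\phi$. By Corollary \ref{neutral}, this retraction is not a limit of pullback maps.
\end{exa}

Every pullback map descends to a holomorphic map from a finite cover of moduli space to moduli space \cite{K,KPS}. For $|P|=4$, part (1) leaves open whether this is the only restriction on nonconstant maps.

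\begin{question}
Let $|P|=4$, and let $\sigma$ be a nonconstant holomorphic self-map of $\Teich(\P^1,P)$ which descends in this way. Is $\sigma=\sigma_f$ for some branched covering $f:\P^1\to\P^1$ with $V_f\cup f(P)\subseteq P$?
\end{question}

\end{document}
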